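\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathrm{e}}

\begin{document}

\title{On intersections of edges in hypergraph cliques with chromatic number 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subject of this paper is a question of P. Erd\H{o}s and L. Lov\'asz \cite{EL}: how close to each other must some two edges be in an
intersecting hypergraph that has no proper coloring in two colors? Let us first fix the terminology.

All hypergraphs $H=(V,E)$ below are finite and have no repeated edges. Such a hypergraph is {\it $n$-uniform} if all its edges have $n$
vertices; we always assume $n\ge 2$. It is a {\it clique} if no two of its edges are disjoint. Its {\it chromatic number} $\chi(H)$ is the
least number of colors in a coloring of $V$ without monochromatic edges. A {\it cover} of a family of edges is a set of vertices that meets
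each of them. Finally, we put
$$
t(H)=\max\{|e\cap f|: ~ e,f\in E,~ e\ne f\}.
$$

A uniform clique can always be colored with three colors, and those which need all three are very special. Write $M(n)$ for the largest number of
edges in an $n$-uniform clique with $\chi(H)=3$.

\vskip+0.2cm

\noindent{\bf Theorem 1 (P. Erd\H{o}s, L. Lov\'asz, \cite{EL}).} {\it One has $\lfloor(\E-1)n!\rfloor\le M(n)\le n^n$. Moreover, for some
absolute constant $c>0$, every $n$-uniform clique with $\chi(H)=3$ satisfies $t(H)\ge cn/\ln n$.}

\vskip+0.2cm

The upper bound on $M(n)$ has been lowered several times. D. Cherkashin \cite{Ch} obtained $O(n^{n-1/2}\ln n)$; the central step of his
proof finds, in a clique with many edges, two edges whose intersection is neither too small nor too large. Further progress is due to
A. Arman and T. Retter \cite{AR}, P. Frankl \cite{Fr}, and D. Zakharov \cite{Z}, who reached $n^n\exp(-n^{1/2+o(1)})$. These later bounds use
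only the absence of covers with fewer than $n$ vertices. Under that weaker assumption Zakharov's bound is tight, as P. Frankl, J. Wang,
Y. Yang, and Y. Zhang have recently shown \cite{FWYZ}.

The estimate of $t(H)$ is of a different nature. It fails under the weaker assumption, since the lines of a projective plane give $t(H)=1$.
For cliques with $\chi(H)=3$ no example with $t(H)<n-2$ is known. The problem of Erd\H{o}s and Lov\'asz, in the form recorded in \cite{CG},
asks whether always
$$
t(H)\ge n-2. \eqno{(1)}
$$
The weaker question whether $t(H)$ is at least linear in $n$ is part of Problem 836 in \cite{Bl}. A positive answer is also necessary for a
linear lower bound on the number of distinct values of $|e\cap f|$; M. Buci\'c, S. Glock, and B. Sudakov \cite{BGS} proved that there are at
least $n^{1/2-o(1)}$ such values.

We know of no published improvement of the bound $cn/\ln n$. We do recall an informal announcement, made in 2026 in the online discussion
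attached to \cite{Bl}, of a linear bound with the constant $1/(1+\sqrt5)$. We have not checked that text and do not use it, but we claim no
priority for linearity as such.

Our first result says that some two edges have half of their vertices in common.

\vskip+0.2cm

\noindent{\bf Theorem 2.} {\it If $H$ is an $n$-uniform clique with $\chi(H)=3$ and $n\ne 3$, then $t(H)\ge n/2$.}

\vskip+0.2cm

The Fano plane shows that the case $n=3$ has to be excluded. Our second result ties $t(H)$ to the number of edges, and goes far beyond $n/2$ as
soon as this number is superexponential. For a positive integer $d$ put
$$
c_d=\frac{\E}{d}\exp\left(\int_0^1\ln(1-u^d)\,du\right)=\frac{\E}{d}\exp\Biggl(-\sum_{j=1}^\infty\frac1{j(jd+1)}\Biggr).
$$
In particular, $c_1=1$, $c_2=2/\E$, $c_3=0.580\ldots$, and $c_6=0.354\ldots<1/\E$.

\vskip+0.2cm

\noindent{\bf Theorem 3.} {\it Let $H=(V,E)$ be an $n$-uniform clique with $\chi(H)=3$, and let $d\ge1$ be an integer such that
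$t(H)\le n-d$. Then
$$
|E|\le\left(\frac{2\E n}{d}\right)^n .
$$
If $d$ is fixed and $n\to\infty$, then $|E|\le\bigl((c_d+o(1))\,n\bigr)^n$.}

\vskip+0.2cm

Taking $d=n-t(H)$ in the first estimate, and $d=6$ and $d=3$ in the second, we obtain the following.

\vskip+0.2cm

\noindent{\bf Corollary.} {\it Every $n$-uniform clique $H=(V,E)$ with $\chi(H)=3$ satisfies
$$
t(H)\ge n-\frac{2\E n}{|E|^{1/n}} .
$$
Thus $t(H)=(1-o(1))n$ whenever $|E|^{1/n}\to\infty$, and $t(H)\ge n-2\E/\varepsilon$ whenever $|E|\ge(\varepsilon n)^n$. Moreover, for all large
$n$:
\begin{enumerate}
\item if $|E|\ge n!$, and in particular if $|E|=M(n)$, then $t(H)\ge n-5$;
\item if $|E|\ge(0.59n)^n$, then (1) holds.
\end{enumerate}}

So up to an additive constant, (1) is true for every clique that is at least as large as the example of Erd\H{o}s and Lov\'asz. (That
example is too small to fall under the second item.) The third result establishes (1) exactly for a class of cliques which contains the Fano
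plane and its iterates.

\vskip+0.2cm

\noindent{\bf Theorem 4.} {\it Let $n\ge3$ be odd, and let $H$ be an $n$-uniform clique with $\chi(H)=3$ in which any two edges have an odd
number of common vertices. Then $t(H)=n-2$.}

\vskip+0.2cm

We do not prove (1) in general. For cliques with at most $C^n$ edges, even the relation $t(H)=(1-o(1))n$ remains open. The three theorems are
proved in Sections 1, 2, and 3.

\section{Proof of Theorem 2}

From now on $H=(V,E)$ is an $n$-uniform clique with $\chi(H)=3$. Clearly $|E|\ge2$. The chromatic number enters all our arguments only
through the following well-known fact.

\vskip+0.2cm

\noindent{\bf Proposition 1.} {\it Every cover of $E$ contains an edge.}

\paragraph{Proof.} If a cover $T$ contained no edge, then every edge would meet both $T$ and $V\setminus T$, and we would have a proper
coloring in two colors.

\vskip+0.2cm

The next proposition is the basis of both Theorem 2 and Theorem 3. It says that if the edges are far from each other, then the edges which
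touch a given edge in a single vertex can be chosen to overlap heavily.

\vskip+0.2cm

\noindent{\bf Proposition 2.} {\it Suppose that $t(H)\le n-d$, and let $e\in E$. Then one can choose edges $h_x$, $x\in e$, with the two
following properties:
\begin{enumerate}
\item $h_x\cap e=\{x\}$ for every $x\in e$;
\item a vertex of $V\setminus e$ that belongs to one of the edges $h_x$ belongs to at least $d$ of them.
\end{enumerate}}

\paragraph{Proof.} Every edge other than $e$ has a vertex outside $e$, so $V\setminus e$ is a cover of $E\setminus\{e\}$. Let
$W\subseteq V\setminus e$ be an inclusion-minimal cover of $E\setminus\{e\}$.

For $x\in e$, the set $W\cup\{x\}$ is a cover of $E$. By Proposition 1 it contains an edge, which we call $h_x$. This edge meets $e$, while $W$
does not. Hence $h_x\cap e=\{x\}$.

A vertex $w\notin e$ that belongs to some $h_x$ lies in $W$. By the minimality of $W$, there is an edge $f\ne e$ with $f\cap W=\{w\}$.
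Take any $y\in e\setminus f$. Then
$$
\emptyset\ne h_y\cap f\subseteq (W\cup\{y\})\cap f=\{w\},
$$
so that $w\in h_y$. Since $|e\setminus f|\ge d$, the proposition follows.

\vskip+0.2cm

Given $e$ and the edges $h_x$, let $U$ be the set of vertices outside $e$ that lie in some $h_x$. For $w\in U$, let $d_w$ be the number of
those $x\in e$ for which $w\in h_x$. Then
$$
d_w\ge d \quad (w\in U),\qquad \sum_{w\in U}d_w=n(n-1). \eqno{(2)}
$$

\paragraph{Completion of the proof of Theorem 2.} Put $t=t(H)$ and $d=n-t$, and apply Proposition 2 to an arbitrary edge $e$. The edges $h_x$
are distinct and have no common vertices inside $e$. Therefore, for every $x\in e$,
$$
(n-1)t\ge\sum_{y\in e\setminus\{x\}}|h_x\cap h_y|=\sum_{w\in h_x\setminus\{x\}}(d_w-1)\ge(n-1)(d-1). \eqno{(3)}
$$
Thus $t\ge d-1=n-t-1$, that is, $2t\ge n-1$.

Suppose that $2t=n-1$. Then $n=2d-1$, and (3) is an equality for each $x$, so $d_w=d$ for all $w\in U$. By (2), $d$ divides
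$n(n-1)=(2d-1)(2d-2)$. Hence $d$ divides 2, and since $n\ge 2$, we get $n=3$. In all other cases $2t\ge n$, and Theorem 2 is proved.

\vskip+0.2cm

\noindent{\bf Remark 1.} Uniformity is not needed for the inequality $2t(H)\ge n-1$. If $H$ is any clique with $\chi(H)=3$ whose smallest edge
$e$ has $n$ vertices, then Proposition 2 and inequality (3) hold for this $e$ with the same proofs.

\section{Proof of Theorem 3}

Assume that $t(H)\le n-d$. For every edge $e$, fix edges $h_x=h_x(e)$, $x\in e$, as in Proposition 2. We shall order the vertices at random,
as in the usual proof of the set-pair inequality of B. Bollob\'as \cite{Bo}.

Given a linear order on $V$, call an edge $e$ {\it leading} if each $x\in e$ precedes all the other vertices of $h_x(e)$.

\vskip+0.2cm

\noindent{\bf Proposition 3.} {\it For any linear order on $V$, at most one edge is leading.}

\paragraph{Proof.} Suppose that $e\ne f$ are both leading. Let $x$ be the last vertex of the symmetric difference of $e$ and $f$. By symmetry
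we may assume that $x\in e\setminus f$. The edge $f$ meets $h_x(e)$ in some vertex $y$. Since $x\notin f$, we have $y\ne x$, and so
$y\notin e$. Thus $y\in f\setminus e$. But $y$ comes after $x$, because $e$ is leading. This contradicts the choice of $x$.

\vskip+0.2cm

Fix an edge $e$. For $S\subseteq e$ put $h(S)=\bigcup_{x\in S}h_x$. For $1\le i\le n$, let $a_i$ be the average of $|h(S)|$ over all
$i$-element sets $S\subseteq e$.

\vskip+0.2cm

\noindent{\bf Proposition 4.} {\it In a uniformly random linear order on $V$, the edge $e$ is leading with probability at least
$n!/(a_1a_2\cdots a_n)$.}

\paragraph{Proof.} Let $\sigma=(x_1,\ldots,x_n)$ be an enumeration of $e$, and put $S_i=\{x_1,\ldots,x_i\}$. Let $A_\sigma$ be the event that,
for every $i$, the vertex $x_i$ is the first vertex of $h(S_i)$.

The sets $h(S_i)$ are nested, and $x_i\in h(S_i)\setminus h(S_{i-1})$. The vertex $x_n$ is the first one in $h(S_n)$ with probability
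$1/|h(S_n)|$. Given this, the order induced on $h(S_{n-1})$ is still uniform. Continuing in the same way, we find
$$
\mathbb P(A_\sigma)=\prod_{i=1}^n\frac1{|h(S_i)|}.
$$
The event $A_\sigma$ implies that $e$ is leading. It also implies that the vertices of $e$ appear in the order $x_n,\ldots,x_1$, so the $n!$
events $A_\sigma$ are pairwise disjoint. Now let $\sigma$ be uniformly random; then $S_i$ is a uniformly random $i$-element subset of $e$.
Applying Jensen's inequality twice, we get
$$
\frac1{n!}\sum_\sigma\mathbb P(A_\sigma)\ge\exp\Bigl(-\sum_{i=1}^n\mathbb E\ln|h(S_i)|\Bigr)\ge\prod_{i=1}^n\frac1{a_i},
$$
as required.

\vskip+0.2cm

For $0\le k\le n$, denote by
$$
q_i(k)=1-\binom{n-k}{i}\Big/\binom ni
$$
the probability that a random $i$-element subset of $e$ meets a given $k$-element subset.

\vskip+0.2cm

\noindent{\bf Proposition 5.} {\it For every $i$, we have $a_i\le i+n(n-1)\,q_i(d)/d$.}

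\paragraph{Proof.} If $|S|=i$, then $h(S)$ has exactly $i$ vertices in $e$. A vertex $w\in U$ belongs to $h(S)$ for a fraction $q_i(d_w)$ of
all such sets $S$. Hence
$$
a_i=i+\sum_{w\in U}q_i(d_w).
$$
We have $q_i(0)=0$, and the differences $q_i(k+1)-q_i(k)=\binom{n-k-1}{i-1}/\binom ni$ do not increase with $k$. Consequently $q_i(k)/k$ does
not increase with $k$ either. By (2), $q_i(d_w)\le d_w\,q_i(d)/d$ for each $w\in U$, and the numbers $d_w$ add up to $n(n-1)$. This gives the
stated bound.

\paragraph{Completion of the proof of Theorem 3.} By Proposition 3, the probabilities of being leading add up, over all edges, to at most 1.
The estimate in Proposition 5 does not depend on the edge. Together with Proposition 4, this yields
$$
|E|\le\frac1{n!}\prod_{i=1}^n\left(i+\frac{n(n-1)}{d}\,q_i(d)\right). \eqno{(4)}
$$
Since $d<n$, each factor in (4) is at most $n+n^2/d\le 2n^2/d$. As $n!\ge(n/\E)^n$, the first assertion of the theorem follows.

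Now let $d$ be fixed. Put
$$
\psi(u)=1-(1-u)^d,\qquad u_i=\min\left\{1,\frac{i}{n-d}\right\}.
$$
For $i\le n-d$, we have
$$
q_i(d)=1-\prod_{j=0}^{d-1}\left(1-\frac{i}{n-j}\right)\le\psi(u_i),
$$
and for $i>n-d$ we have $q_i(d)=1=\psi(u_i)$. Also $i\le nu_i\le n\psi(u_i)$. So the $i$-th factor in (4) is at most
$(n+n^2/d)\,\psi(u_i)$, and
$$
|E|\le\left(\frac{\E n}{d}\right)^n\left(1+\frac dn\right)^n\prod_{i=1}^{n-d}\psi\left(\frac i{n-d}\right).
$$
The function $\ln\psi$ is monotone and integrable on $(0,1]$. Therefore
$$
\frac1n\sum_{i=1}^{n-d}\ln\psi\left(\frac i{n-d}\right)\longrightarrow\int_0^1\ln\psi(u)\,du=\int_0^1\ln(1-u^d)\,du
$$
as $n\to\infty$. This gives $|E|\le((c_d+o(1))n)^n$, and Theorem 3 is proved.

\vskip+0.2cm

\noindent{\bf Remark 2.} For $d=1$ we have $q_i(1)=i/n$, and the $i$-th factor in (4) equals $in$. So in this case (4) is exactly the bound
$|E|\le n^n$ from Theorem 1.

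\section{Proof of Theorem 4}

Suppose that $|e\cap f|$ is odd for all $e,f\in E$, the case $e=f$ included. We regard subsets of $V$ as vectors over $\mathbb F_2$, so that
$+$ stands for symmetric difference. Let $\mathcal C$ be the linear space formed by the sums of an even number of edges. Every member of
$\mathcal C$ has even size and meets every edge in an even number of vertices. Since $|E|\ge 2$, the space $\mathcal C$ has nonempty members.
Let $C$ be a smallest one, and write $|C|=2m$.

\vskip+0.2cm

\noindent{\bf Proposition 6.} {\it If an edge $g$ meets $C$, then $g+C$ is an edge and $|g\cap C|=m$.}

\paragraph{Proof.} The set $g+C$ meets every edge in an odd number of vertices, so it is a cover. By Proposition 1 it contains an edge $g'$.
The remainder $(g+C)\setminus g'$ equals $g+g'+C$ and thus lies in $\mathcal C$. Its size is
$$
|g+C|-n=2m-2|g\cap C|<2m.
$$
By the choice of $C$, the remainder is empty. Hence $g+C=g'$ and $|g\cap C|=m$.

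\paragraph{Completion of the proof of Theorem 4.} The set $C$ lies in the union of the edges, so some edge $e$ meets it. By Proposition 6,
$f=e+C$ is an edge, and $|e\setminus f|=|f\setminus e|=m$. Choose $a\in e\setminus f$ and $b\in f\setminus e$, and put
$$
T=\bigl(V\setminus(e\cup f)\bigr)\cup\{a,b\}.
$$
We claim that $T$ is a cover of $E$. Otherwise there is an edge $g\subseteq(e\cup f)\setminus\{a,b\}$. Then $g\ne e$, and
$g\setminus e\subseteq(f\setminus e)\setminus\{b\}$. So $g+e$ is a nonempty member of $\mathcal C$ of size $2|g\setminus e|\le 2m-2$, which is
impossible.

By Proposition 1, the cover $T$ contains an edge $h$. It has to meet both $e$ and $f$, whence $h\cap C=\{a,b\}$. Now Proposition 6 gives $m=2$,
so that $|e\cap f|=n-2$. Two edges cannot have $n-1$ common vertices, since this number is even. Theorem 4 is proved.

\vskip+0.2cm

\noindent{\bf Remark 3.} Cliques as in Theorem 4 exist for every odd $n\ge3$, so the right-hand side of (1) cannot be increased for any such
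$n$. They come from the recursion of H. Abbott and D. Hanson \cite{AH}, started at the Fano plane. Given such a clique $G$ of uniformity
$n-2$, take $n$ disjoint pairs $\{a_i,b_i\}$ of new vertices. The new edges are of two kinds: the unions of an edge of $G$ with one pair, and
the sets that contain one vertex of each pair and an even number of the $b_i$. Since $n$ is odd, all intersections are odd.

Consider a coloring in two colors. Some edge of $G$ is monochromatic, say red. If some pair is red, we have a red edge of the first kind. If no
pair is red and some pair is blue, we have a blue edge of the second kind. If every pair has both colors, then exactly one of the colors
occurs on an even number of the $b_i$, and this color gives an edge of the second kind. So the new clique again has chromatic number 3.

\end{document}
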